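\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cpc}{cap}

\title{The Gaussian free field is a finitary factor of i.i.d.\\ exactly on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the massless Gaussian free field on a transient transitive graph, and prove that it is a finitary factor of an i.i.d.\ process if and only if the graph is nonamenable. The coding gives the exact real values of the field, although its covariance is never summable and its Gibbs measure is never unique. The proof combines a finite-range decomposition, a dimension-free Bernoulli domination for Gaussian vectors, and the soft local times of Popov \& Teixeira \cite{PT15}. We obtain the same dichotomy for random interlacements at every level, once they are enlarged by a Bernoulli noise of density above an explicit threshold. The negative half requires no noise: in particular, the interlacement set on $\ZZ^d$ is not a finitary factor.
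\end{abstract}

\section{Introduction}

\subsection{Finitary codings and long-range correlations}

Consider an infinite, connected, vertex-transitive simple graph $\cG=(V,E)$ of finite degree $\Delta$, with a distinguished vertex $o$. We write $d$ for the graph distance and $B(x,r)$ for the closed balls, so that $|B(x,r)|\le(\Delta+1)^r$. The graph is \emph{amenable} if $\inf_K|\partial K|/|K|=0$, where $K$ ranges over finite nonempty sets and $\partial K$ is the inner vertex boundary.

Attach i.i.d.\ labels $U=(U_x)_{x\in V}$ to the vertices. They take values in a standard Borel space, so a single label may contain countably many independent variables. A measurable function $Z$ of $U$ is \emph{finitary} if there is an a.s.\ finite random integer $R$, called a coding radius, with the following property: for every $r$, the event $\{R\le r\}$ and the value of $Z$ on this event are a.s.\ determined by the labels in $B(o,r)$. A random field is a \emph{factor of i.i.d.} if it has the law of a function $(X_x)_{x\in V}$ of $U$ that commutes with the automorphisms of $\cG$. It is a \emph{finitary factor of i.i.d.} if moreover each $X_x$ can be taken finitary. In other words, the field can be sampled exactly by a symmetric algorithm in which every vertex stops after looking at finitely many labels.

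For Markov fields on $\ZZ^d$, this property is closely tied to phase transitions. Van den Berg \& Steif \cite{vdBS99} proved that the plus state of the Ising model is a finitary factor if and only if the Gibbs measure is unique. The situation changes on nonamenable graphs. Ray \& Spinka \cite{RS23} showed that the plus state at very low temperature is a finitary factor if and only if the graph is nonamenable.

In this paper, we consider the same question for the Gaussian free field and for random interlacements. Both are factors of i.i.d.\ on every transient transitive graph. For the free field, it suffices to apply the square root of the Green function to a white noise. For interlacements this is a theorem of Borb\'enyi, R\'ath \& Rokob \cite{BRR23}. Both constructions are almost sure limits, with no way of telling when the final value has been reached, and they leave open the existence of a finitary coding. The difficulty is that correlations decay like the Green function, which is not summable on any graph.

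\subsection{The free field and random interlacements}

Let $P$ be the transition operator of the simple random walk on $\cG$, and let $\rho$ be its norm on $\ell^2(V)$. All operator norms below are taken on $\ell^2$. It is classical that $\rho<1$ if and only if $\cG$ is nonamenable, see \cite[Chapter 6]{LP16}. We assume throughout that $\cG$ is transient, and we write $G=\sum_{n\ge0}P^n$ for the Green function. For a matrix $M$ indexed by $V$, we denote by $M_K$ its restriction to $K\times K$. The capacity of a finite set $K$ is
\begin{equation}\label{eq:cap}
\cpc(K)=\sum_{x\in K}\mathbf P_x(\text{the walk never returns to }K)=\langle\one,(G_K)^{-1}\one\rangle .
\end{equation}
In particular $\cpc(K)\le|\partial K|$.

The \emph{Gaussian free field} $\varphi$ is the centered Gaussian field with covariance $G$. The \emph{random interlacement} at level $u>0$, introduced in \cite{Szn10,Tei09}, is the trace of a Poisson cloud of doubly infinite random walk trajectories. We only need the fact that the law of its complement $\cV^u$, the vacant set, is characterized by $\PP(K\subseteq\cV^u)=e^{-u\cpc(K)}$ for finite $K$.

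For $p\in[0,1)$, add each vertex to the interlacement independently with probability $p$, and call $\cV^{u,p}$ the resulting vacant set. Perturbations of this kind were studied in \cite{RaSa13}. We have $\cV^{u,0}=\cV^u$ and
\begin{equation}\label{eq:noisy}
\PP(K\subseteq\cV^{u,p})=(1-p)^{|K|}\,e^{-u\cpc(K)} .
\end{equation}
Random sets are identified with their indicator fields.

\subsection{Main results}

Our main result settles the question for the free field.

\begin{theorem}\label{th:gff}
Let $\cG$ be a transient transitive graph. The following are equivalent:
\begin{itemize}
\item[(i)] $\cG$ is nonamenable;
\item[(ii)] the Gaussian free field $\varphi$ is a finitary factor of i.i.d.;
\item[(iii)] for some $h\in\RR$, the excursion set $\{x:\varphi_x\ge h\}$ is a finitary factor of i.i.d.
\end{itemize}
\end{theorem}

The second result concerns interlacements.

\begin{theorem}\label{th:ri}
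Let $\cG$ be a transient transitive graph and let $u>0$.
\begin{itemize}
\item[(a)] If $\cG$ is amenable, then $\cV^{u,p}$ is not a finitary factor of i.i.d., for any $p\in[0,1)$.
\item[(b)] If $\cG$ is nonamenable, then $\cV^{u,p}$ is a finitary factor of i.i.d.\ for every $p\in\big(\frac{2\rho}{1+\rho},1\big)$.
\end{itemize}
\end{theorem}

The threshold in (b) does not depend on $u$, and it is at most $4/\sqrt\Delta$ on the $\Delta$-regular tree. We do not treat smaller values of $p$. In particular, the case $p=0$ on nonamenable graphs remains open, see Remark~\ref{rem:noise}.

Both positive statements rely on the following criterion. A matrix $A$ is \emph{invariant} if it commutes with the automorphisms of $\cG$, and it has \emph{range} $r$ if $A(x,y)=0$ whenever $d(x,y)>r$.

\begin{theorem}\label{th:general}
Let $s>0$, and let $(A_n)_{n\ge1}$ be invariant real matrices, of respective integer ranges $r_n\geq 0$, such that
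\begin{equation}\label{eq:summable}
\sum_{n\ge1}\sqrt{(r_n+1)\,\|A_n\|}<\infty .
\end{equation}
Then the centered Gaussian field with covariance $sI+\sum_nA_nA_n^{\mathsf T}$ is a finitary factor of i.i.d.
\end{theorem}

\begin{remark}
The coding of Theorem~\ref{th:gff} must look far. Let $X_x=\one\{\varphi_x\ge0\}$ and let $R$ be a coding radius for $X_o$. Since disjoint balls carry independent labels,
\[
2\,\PP\big(2R\ge d(o,x)\big)\ge\operatorname{Cov}(X_o,X_x)=\frac1{2\pi}\arcsin\frac{G(o,x)}{G(o,o)} .
\]
As $\sum_xG(o,x)=\infty$, we get $\EE|B(o,R)|^2\ge\EE|B(o,2R)|=\infty$.
\end{remark}

\begin{remark}
Together with Lemma~\ref{lem:decomposition}, Theorem~\ref{th:general} applies to the covariance $(\mu I-P)^{-1}$ for every $\mu>\rho$. On the $\Delta$-regular tree, these fields are the Gaussian Markov chains with correlations $\vartheta^{d(x,y)}$, for $0<\vartheta<(\Delta-1)^{-1/2}$. This range is optimal up to its endpoint: for $\vartheta>(\Delta-1)^{-1/2}$, the correlation bound of \cite{BSV15} shows that the chain is not a factor of i.i.d.\ at all.
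\end{remark}

\subsection{Connection with other works}

Finitary codings of Markov fields are usually built by coupling from the past, see \cite{vdBS99,HS22}. This method asks that a local dynamics forget its initial condition. The heat-bath dynamics of the free field does not, because $\varphi+a$ is a Gibbs state for every constant $a$. The codings of \cite{RS23} do allow for several Gibbs states, but they concern two-valued fields of very high density. To our knowledge, no finitary coding of the massless free field was known on any transitive graph.

We use several existing ideas. Finite-range decompositions by polynomials of the transition operator appear in \cite{Bau13,DGRS23}. The use of extra random marks to bound conditional probabilities in Lemma~\ref{lem:domination} comes from Liggett, Schonmann \& Stacey \cite{LSS97}. Their theorem does not apply directly here, because it loses too much in the range of dependence. In Section~\ref{ssec:layer}, we postpone the variables that are close to causing a bad event, and then finish on small components. This is Beck's strategy for the algorithmic local lemma \cite{Bec91}. The passage from approximate to exact values uses one step of the soft local times of \cite{PT15}; Wilson's multishift coupler \cite{Wil00} serves the same purpose in perfect sampling.

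Finally, Proposition~\ref{prop:identity} is a probabilistic form of the cancellation between bosonic and fermionic determinants, see \cite{LJ11}, and is a relative of Sznitman's isomorphism theorem \cite{Szn12}. The determinantal process involved is an analogue of the root process of a random spanning forest \cite{AG18}.

\subsection{Organization of the paper}

Let us outline the argument. We write the field as an i.i.d.\ noise plus a sum of independent finite-range layers, whose operator norms are small thanks to nonamenability. A vertex can only compute finitely many layers, so it needs a guarantee that all the others are small. We sample each layer so that it can be large at $x$ only if an unlikely event occurs \emph{in the label of $x$ itself}. By reading its own label, $x$ then bounds all the remaining layers at once. The i.i.d.\ noise turns this approximation into an exact value.

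Section~\ref{sec:prelim} contains three preliminary lemmas. In Section~\ref{sec:gff}, we code one layer and then prove Theorem~\ref{th:general}. Section~\ref{sec:ri} deals with interlacements on nonamenable graphs, and Section~\ref{sec:amenable} with the amenable case.

\section{Some preliminary results}\label{sec:prelim}

We will repeatedly use the following observation. Suppose that a procedure looks up finitary variables from a countable family, choosing each one according to the previous answers, and that it a.s.\ stops. Then its output is finitary: the largest of the coding radii that were used is a coding radius.

\subsection{Soft local times and exact sampling}

Fix $s>0$ and let $f$ be the density of $\mathcal N(0,s)$. Let $\Pi$ be a Poisson point process on $\RR\times(0,\infty)$ with Lebesgue intensity. For $a\in\RR$, we let $Y(a)$ be the first coordinate of the point $(v,t)\in\Pi$ that minimizes $t/f(v-a)$, whenever there is exactly one such point.

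\begin{lemma}\label{lem:slt}
Fix $a\in\RR$. Almost surely, $Y$ is well defined and constant on a neighbourhood of $a$. Moreover, $Y(a)$ has law $\mathcal N(a,s)$.
\end{lemma}

\begin{proof}
The image of $\Pi$ by $(v,t)\mapsto(v,t/f(v-a))$ is a Poisson process with intensity $f(v-a)\,dv\otimes dt$. It therefore has a unique lowest point, at some height $\ell$, and the first coordinate of this point has density $f(\cdot-a)$.

The function $\bar f(v)=\sup_{|a'-a|\le1}f(v-a')$ is integrable. Hence, a.s., for every integer $k$ only finitely many points of $\Pi$ satisfy $t\le k\bar f(v)$. Take $k>\ell+1$. For all the other points, $t/f(v-a')>k$ as soon as $|a'-a|\le1$. The finitely many remaining ratios are continuous in $a'$, so the unique minimizer at $a$ is still the unique minimizer for $a'$ close to $a$.
\end{proof}

\subsection{The large coordinates of a Gaussian vector}

The next lemma places the large coordinates of a Gaussian vector inside a Bernoulli set. Its constants depend neither on the dimension nor on the range of dependence.

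\begin{lemma}\label{lem:domination}
Let $\eta,\kappa>0$ and let $C$ be an $n\times n$ covariance matrix with $\|C\|\le\eta^2$. Let $H_1,\dots,H_n,Z$ be independent and uniform on $[0,1]$. There is a Borel function $\zeta$ of $(C,H_1,\dots,H_n,Z)$, with law $\mathcal N(0,C)$, such that a.s., for every $i$,
\[
H_i>2e^{-\kappa^2/8}\quad\Longrightarrow\quad|\zeta_i|<\kappa\eta .
\]
\end{lemma}

\begin{proof}
By scaling, we may assume that $\eta=1$. Let $g$ be a standard Gaussian vector, put $z=C^{1/2}g$, and define
\[
m(t)=\min\big\{1,\,e^{(t^2-\kappa^2)/8}\big\} .
\]
Given $g$, let $M_1,\dots,M_n$ be independent Bernoulli variables with parameters $m(z_1),\dots,m(z_n)$. Note that $M_i=0$ forces $|z_i|<\kappa$, and that every value of $M$ has positive probability.

\begin{claim}\label{claim:marks}
For every $i$ and all $b_1,\dots,b_{i-1}\in\{0,1\}$,
\[
\pi_i(b_1,\dots,b_{i-1}):=\PP\big(M_i=1\mid M_j=b_j\text{ for all }j<i\big)\le2e^{-\kappa^2/8} .
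\]
\end{claim}

Given the claim, we sample the pair $(z,M)$ in the reverse order. Define successively
\[
M'_i=\one\{H_i\le\pi_i(M'_1,\dots,M'_{i-1})\},
\]
so that $M'$ has the law of $M$. Then use $Z$ to draw $\zeta$ from the conditional law of $z$ given $M=b$, evaluated at $b=M'$. All these conditional laws are Borel in $C$, so this can be done by a Borel map \cite[Lemma 3.22]{Kal02}. The pair $(\zeta,M')$ has the law of $(z,M)$. If $H_i>2e^{-\kappa^2/8}$, then $M_i'=0$ and thus $|\zeta_i|<\kappa$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:marks}]
Let $J_1=\{j<i:b_j=1\}$ and $J_0=\{j<i:b_j=0\}$. The conditional density of $g$ is proportional to
\[
e^{-|g|^2/2}\prod_{j\in J_1}m(z_j)\prod_{j\in J_0}\big(1-m(z_j)\big)=e^{-3|g|^2/8}F(g),
\]
where
\[
F(g)=\exp\Big(-\frac18\Big(|g|^2-\sum_{j\in J_1}z_j^2\Big)\Big)\prod_{j\in J_1}\min\big\{e^{-z_j^2/8},e^{-\kappa^2/8}\big\}\prod_{j\in J_0}\big(1-e^{(z_j^2-\kappa^2)/8}\big)_+ .
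\]
The quadratic form $|g|^2-\sum_{J_1}z_j^2$ is nonnegative because $\|C\|\le1$. A minimum of log-concave functions is log-concave, and so is the positive part of a concave function. Therefore $F$ is even and log-concave.

Write $z_i=\beta\langle v,g\rangle$, with $v$ a unit vector and $\beta=\sqrt{C_{ii}}\le1$. By Pr\'ekopa's theorem \cite{Pre73}, marginals of log-concave functions are log-concave. The conditional density of $\langle v,g\rangle$ is thus proportional to $e^{-3t^2/8}F_1(t)$, with $F_1$ even and log-concave, hence nonincreasing in $|t|$. By Chebyshev's association inequality,
\[
\EE\big[e^{z_i^2/8}\bigm|M_j=b_j\text{ for all }j<i\big]\le\frac{\int e^{t^2/8}e^{-3t^2/8}\,dt}{\int e^{-3t^2/8}\,dt}=\sqrt{3/2} .
\]
Since $m(z_i)\le e^{-\kappa^2/8}e^{z_i^2/8}$, the claim follows.
\end{proof}

\subsection{A decomposition of the Green function}

\begin{lemma}\label{lem:decomposition}
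Let $\mu>\rho$ and $0<s<1/(\mu+\rho)$. There are invariant finite-range matrices $(A_n)_{n\ge1}$ that satisfy \eqref{eq:summable} and
\[
(\mu I-P)^{-1}=sI+\sum_{n\ge1}A_nA_n^{\mathsf T} .
\]
\end{lemma}

\begin{proof}
Call a function on $[-\rho,\rho]$ \emph{admissible} if it is a countable sum $\sum_nq_n^2$ of squares of real polynomials with
\[
\sum_n\Big((1+\deg q_n)\max_{[-\rho,\rho]}|q_n|\Big)^{1/2}<\infty .
\]
Positive constants are admissible. Sums and products of two admissible functions are admissible, since $1+\deg(qq')\le(1+\deg q)(1+\deg q')$.

Let $b>\rho$. The identities
\[
\frac1{b^2-t^2}=\sum_{k\ge0}\Big(\frac{t^k}{b^{k+1}}\Big)^2,\qquad b^2-t^2=\frac{(b^2-t^2)^2}{b^2-t^2},
\]
\[
b+t=\frac{(b+t)^2+(b^2-t^2)}{2b},\qquad\frac1{b-t}=\frac{b+t}{b^2-t^2}
\]
show in turn that their four left-hand sides are admissible. Now take $b=1/s-\mu$, which exceeds $\rho$ by assumption. Then
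\[
\frac1{\mu-t}-s=s\,(b+t)\,\frac1{\mu-t}
\]
is admissible, say equal to $\sum_nq_n^2$. The matrix $A_n=q_n(P)$ is symmetric and invariant, with range $\deg q_n$. The spectrum of $P$ lies in $[-\rho,\rho]$, so the spectral theorem gives both \eqref{eq:summable} and the identity.
\end{proof}

\section{Coding the free field}\label{sec:gff}

\subsection{Coding one layer}\label{ssec:layer}

A field with covariance $AA^{\mathsf T}$ has an obvious coding as a moving average of i.i.d.\ Gaussians. In that coding, whether the field is large at $x$ depends on a whole ball around $x$. We need a different coding, in which the label of $x$ alone can rule this out.

\begin{proposition}\label{prop:layer}
Let $A$ be an invariant matrix of range $r$, with $\|A\|\le\eta$ for some $\eta>0$. Let $\kappa>0$ satisfy
\begin{equation}\label{eq:kappa}
\kappa^2\ge8(r+1)\log(\Delta+1) .
\end{equation}
There are i.i.d.\ labels, the label of $x$ containing a uniform variable $H_x$ on $[0,1]$, and an equivariant finitary function $\xi$ of these labels, such that $\xi$ is centered Gaussian with covariance $AA^{\mathsf T}$ and a.s., for every $x$,
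\begin{equation}\label{eq:certificate}
H_x>2e^{-\kappa^2/8}\quad\Longrightarrow\quad|\xi_x|\le2\kappa\eta .
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau=\kappa\eta$. The label of $y$ consists of three uniform variables $\theta_y,H_y,Z_y$ and of a standard Brownian motion $(W_y(t))_{0\le t\le1}$, all independent.

\smallskip\noindent
\textit{Step 1. A bounded part.}
Say that $z$ is a \emph{predecessor} of $y$ if $d(y,z)\le2r$ and $\theta_z<\theta_y$. The expected number of chains of $k$ successive predecessors starting from $y$ is at most $|B(o,2r)|^k/k!$. Hence, a.s., every vertex has finitely many iterated predecessors. We can thus define recursively, for $x\in B(y,r)$,
\[
S_y(x)=\sum_{z:\,\theta_z<\theta_y}A(x,z)\,W_z(T_z),
\]
and
\[
T_y=1\wedge\inf\big\{t\in[0,1]:\ |S_y(x)+A(x,y)W_y(t)|\ge\tau\text{ for some }x\in B(y,r)\big\},
\]
with $\inf\varnothing=\infty$. Only predecessors of $y$ contribute to $S_y(x)$, so $T_y$ is well defined and finitary. Set
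\[
\chi_x=\sum_yA(x,y)\,W_y(T_y),\qquad\cZ=\{x:|\chi_x|=\tau\} .
\]

Fix $x$, and add the terms $y\in B(x,r)$ of $\chi_x$ by increasing value of $\theta_y$. By continuity of the Brownian paths, the partial sums stay in $[-\tau,\tau]$. Once a partial sum equals $\pm\tau$, all the later $y\in B(x,r)$ have $T_y=0$, and the sum no longer changes. Therefore
\begin{equation}\label{eq:bounded}
|\chi_x|\le\tau\ \text{ for all }x,\qquad\text{and}\qquad T_y<1\ \Longrightarrow\ B(y,r)\cap\cZ\neq\varnothing .
\end{equation}

\smallskip\noindent
\textit{Step 2. The remainder.}
Let $(g_y)$ be auxiliary i.i.d.\ standard Gaussians, independent of the labels, and put
\[
\omega_y=W_y(T_y)+\sqrt{1-T_y}\;g_y,\qquad\zeta_x=\sum_yA(x,y)\sqrt{1-T_y}\;g_y .
\]
We check that the $\omega_y$ are i.i.d.\ standard Gaussians. Condition on $\theta$, take a finite set that contains the predecessors of each of its elements, and list it by increasing value of $\theta$. Given the pairs $(W_z,g_z)$ listed before $y$, the time $T_y\le1$ is a stopping time for $W_y$. By the strong Markov property, $\omega_y$ has the same conditional law as $W_y(1)$, namely $\mathcal N(0,1)$. The earlier $\omega_z$ are functions of these pairs, which gives the assertion.

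Consequently,
\begin{equation}\label{eq:law}
\chi+\zeta=A\omega\quad\text{is centered Gaussian with covariance }AA^{\mathsf T}.
\end{equation}

\smallskip\noindent
\textit{Step 3. The remainder lives on finite blocks.}
We have $\chi=\EE[A\omega\mid\theta,W]$. For finitely supported $w$, Jensen's inequality gives $\EE e^{\langle w,\chi\rangle}\le e^{\eta^2|w|^2/2}$. For a finite set $K$, we sum over signs and apply Markov's inequality with $w=(\kappa/\eta)\sigma$ to get
\begin{equation}\label{eq:sparse}
\PP(K\subseteq\cZ)\le\sum_{\sigma\in\{-1,1\}^K}\PP\big(\langle\sigma,\chi\rangle\ge\tau|K|\big)\le\big(2e^{-\kappa^2/2}\big)^{|K|} .
\end{equation}

Call the ball $B(y,r)$ \emph{unfinished} if $T_y<1$. Join two unfinished balls when they intersect, and call \emph{block} the union of the balls in a connected component. We claim that a.s.\ all blocks are finite. By \eqref{eq:bounded}, every unfinished ball contains a point of $\cZ$, and such points in two intersecting balls are within distance $4r$. An infinite block would thus produce an infinite sequence of distinct points of $\cZ$ with steps of length at most $4r$. By \eqref{eq:sparse} and \eqref{eq:kappa}, the probability that such a sequence of $k$ points starts from a given vertex is at most
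\[
\big(2(\Delta+1)^{4r}e^{-\kappa^2/2}\big)^k\le\big(2(\Delta+1)^{-4}\big)^k\xrightarrow[k\to\infty]{}0 .
\]

Now condition on $(\theta,W)$. The field $\zeta$ vanishes outside the blocks. Its restrictions to distinct blocks involve disjoint sets of variables $g_y$, so they are independent. On a block $Q$, it is centered Gaussian with covariance
\[
C^Q=\big(A\,\mathrm{diag}(1-T_y)\,A^{\mathsf T}\big)_Q,\qquad\|C^Q\|\le\eta^2 .
\]

\smallskip\noindent
\textit{Conclusion.}
For each block $Q$, order its vertices by increasing value of $\theta$. Apply Lemma~\ref{lem:domination} to $C^Q$, to $(H_x)_{x\in Q}$ and to the variable $Z$ of the first vertex of $Q$. Call $\zeta'$ the resulting field, extended by $0$ outside the blocks, and set $\xi=\chi+\zeta'$.

Given $(\theta,W)$, the fields $\zeta'$ and $\zeta$ have the same law, so $\xi$ has the required law by \eqref{eq:law}. Property \eqref{eq:certificate} follows from \eqref{eq:bounded} and Lemma~\ref{lem:domination}. The construction only uses the graph, the invariant matrix $A$ and the labels, so it is equivariant. Finally, blocks being finite, finitely many of the finitary variables $T_y$ suffice to find the block of $x$ or to see that there is none. Hence $\xi_x$ is finitary.
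\end{proof}

\subsection{Summing the layers}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Choose $\eta_n>0$ with $\eta_n\ge\|A_n\|$ such that $\delta_n=\sqrt{(r_n+1)\eta_n}$ is summable. Define
\[
\kappa_n^2=8(r_n+1)\log(\Delta+1)+8/\eta_n,\qquad\eps_n=2e^{-\kappa_n^2/8} .
\]
We have $\eps_n\le2e^{-1/\eta_n}\le2\eta_n$ and $\kappa_n\eta_n\le\sqrt{8\log(\Delta+1)}\,\delta_n^2+\sqrt8\,\delta_n$. Therefore
\[
\sum_n\eps_n<\infty\qquad\text{and}\qquad e_k:=2\sum_{n>k}\kappa_n\eta_n\xrightarrow[k\to\infty]{}0 .
\]

Apply Proposition~\ref{prop:layer} to each $(A_n,\eta_n,\kappa_n)$, with independent families of labels, to get fields $\xi^n$ and uniform variables $H^n_x$. The label of $x$ is now the collection of its labels in all these families, together with an independent Poisson process $\Pi_x$ as in Lemma~\ref{lem:slt}.

By the Borel--Cantelli lemma, $N_x=\max\{n:H^n_x\le\eps_n\}$ is a.s.\ finite, with $\max\varnothing=0$. It depends on the label of $x$ only. By \eqref{eq:certificate}, $|\xi^n_x|\le2\kappa_n\eta_n$ for all $n>N_x$. The series $\psi_x=\sum_n\xi^n_x$ thus converges, and $\psi$ is centered Gaussian with covariance $\sum_nA_nA_n^{\mathsf T}$. Moreover, the variables
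\[
\psi^{(k)}_x=\sum_{n\le k\vee N_x}\xi^n_x
\]
are finitary, and a.s.
\begin{equation}\label{eq:approx}
|\psi_x-\psi_x^{(k)}|\le e_k\qquad\text{for all }k .
\end{equation}

Let $Y_x$ be the function built from $\Pi_x$ in Lemma~\ref{lem:slt}, and set $X_x=Y_x(\psi_x)$. The processes $\Pi_x$ are independent of $\psi$. Given $\psi$, the $X_x$ are therefore independent with laws $\mathcal N(\psi_x,s)$, so the equivariant field $X$ has the desired law.

To compute $X_x$, evaluate $\psi^{(1)}_x,\psi^{(2)}_x,\dots$ and stop at the first $k$ for which $Y_x$ is well defined and constant on $[\psi^{(k)}_x-e_k,\psi^{(k)}_x+e_k]$. By \eqref{eq:approx}, these intervals contain $\psi_x$ and shrink to it. Lemma~\ref{lem:slt} shows that the procedure a.s.\ stops, and the constant that it finds is $X_x$. Hence $X_x$ is finitary.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Theorem~\ref{th:gff}]
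If $\cG$ is nonamenable, then $\rho<1$ and $G=(I-P)^{-1}$. Apply Lemma~\ref{lem:decomposition} with $\mu=1$ and $s=1/2$, then Theorem~\ref{th:general}. The second implication is immediate.
\end{proof}

\section{Coding the interlacements}\label{sec:ri}

In this section $\cG$ is nonamenable. We write $\cV^{u,p}$ as the intersection of two independent finitary sets. One is driven by Gaussian fields and the other is determinantal.

\subsection{The determinantal process of the Green function}

\begin{proposition}\label{prop:dpp}
Let $0<c<1-\rho$. There is a random set $\mathcal D\subseteq V$, which is a finitary factor of i.i.d., such that $\PP(K\subseteq\mathcal D)=c^{|K|}\det G_K$ for every finite $K$.
\end{proposition}

\begin{proof}
A \emph{loop} of length $n\ge0$ is a nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_n=\gamma_0$, and $\gamma_0$ is its root. Consider a Poisson process of pairs $(\gamma,t)$, with $t\in(0,c)$, in which each loop of length $n$ appears at rate $(1-t)^{-n-1}\Delta^{-n}$. Since $P^n(o,o)\le\rho^n$,
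\[
\bar m:=\sum_{n\ge0}(n+1)(1-c)^{-n-1}P^n(o,o)<\infty .
\]
The finitely many pairs with root $x$ can be generated in an equivariant and finitary way. The label of $x$ gives their times and lengths, with one uniform variable for each pair. This variable selects a loop among those of the given length and root, listed lexicographically according to auxiliary i.i.d.\ uniform labels on the vertices.

We start from the empty set, and when a loop appears we add its root, provided that none of its vertices has been added before. Formally,
\begin{equation}\label{eq:recursion}
x\in\mathcal D_t\iff\text{there is a pair $(\gamma,t')$ with root $x$, with $t'<t$ and $\gamma\cap\mathcal D_{t'}=\varnothing$.}
\end{equation}
We set $\mathcal D=\mathcal D_c$.

\smallskip\noindent
\textit{Step 1. The recursion terminates.}
We explore backwards in time, as in \cite{FFG02}. The question ``$x\in\mathcal D_t$?'' raises the questions ``$y\in\mathcal D_{t'}$?'', for the pairs $(\gamma,t')$ with root $x$ and $t'<t$, and for $y\in\gamma$. Times decrease strictly along a chain of questions. By the Mecke formula, the expected number of questions at depth $k$ is at most $(\bar mc)^k/k!$. This is summable, so $\mathcal D$ is well defined, equivariant and finitary.

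\smallskip\noindent
\textit{Step 2. The law in finite volume.}
Let $\Lambda$ be finite, and define $\mathcal D^\Lambda_t$ by \eqref{eq:recursion} using only the loops contained in $\Lambda$. Put $L=I-P$ and, for $S\subseteq\Lambda$,
\[
D_t(S)=\det\big(L_{\Lambda\setminus S}-tI\big),
\]
an empty determinant being $1$. We have $D_t(S)>0$ for $t\le c$, because $L\ge(1-\rho)I$. The process $\mathcal D^\Lambda_t$ is a Markov chain. Summing over the loops in $\Lambda\setminus S$ with root $x$ and using Cramer's rule, we see that it jumps from $S$ to $S\cup\{x\}$, for $x\in\Lambda\setminus S$, at rate
\[
\sum_{n\ge0}(1-t)^{-n-1}(P_{\Lambda\setminus S})^n(x,x)=\big(L_{\Lambda\setminus S}-tI\big)^{-1}(x,x)=\frac{D_t(S\cup\{x\})}{D_t(S)} .
\]

Set $\nu_t(S)=t^{|S|}D_t(S)/\det L_\Lambda$, so that $\nu_0=\delta_\varnothing$. Since $\partial_tD_t(S)=-\sum_{x\in\Lambda\setminus S}D_t(S\cup\{x\})$, we get
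\[
\partial_t\nu_t(S)=\sum_{x\in S}\nu_t(S\setminus\{x\})\frac{D_t(S)}{D_t(S\setminus\{x\})}-\nu_t(S)\sum_{x\in\Lambda\setminus S}\frac{D_t(S\cup\{x\})}{D_t(S)} .
\]
This is the forward equation of the chain, so $\nu_t$ is the law of $\mathcal D_t^\Lambda$. For $K\subseteq\Lambda$, the expansion of $\det(M+cI)$ in principal minors of $M$, followed by Jacobi's identity for complementary minors, gives
\begin{equation}\label{eq:finite-dpp}
\PP(K\subseteq\mathcal D^\Lambda_c)=\sum_{K\subseteq S\subseteq\Lambda}\nu_c(S)=c^{|K|}\,\frac{\det L_{\Lambda\setminus K}}{\det L_\Lambda}=c^{|K|}\det\big((L_\Lambda)^{-1}\big)_K .
\end{equation}

\smallskip\noindent
\textit{Conclusion.}
Let $\Lambda\uparrow V$. The entries of $(L_\Lambda)^{-1}=\sum_n(P_\Lambda)^n$ increase to those of $G$. Moreover, $\mathcal D^\Lambda_c$ agrees with $\mathcal D$ on $K$ as soon as $\Lambda$ contains the finitely many loops examined in Step~1 from the vertices of $K$. We can thus pass to the limit in \eqref{eq:finite-dpp}.
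\end{proof}

\subsection{An identity in law for the vacant set}

Let $0<c<1-\rho$ and $0<s<1/(1+\rho)$. Take $\mathcal D$ as in Proposition~\ref{prop:dpp}, two centered Gaussian fields $\psi,\psi'$ with covariance $G-sI$, and i.i.d.\ uniform variables $(H_x)$, all independent. Define
\[
q_x=\exp\Big(-\frac{(\psi_x-\sqrt{2u})^2+(\psi'_x)^2}{2s}\Big),\qquad\mathcal C=\{x:H_x\le q_x\} .
\]

\begin{proposition}\label{prop:identity}
The set $\mathcal C\cap\mathcal D$ has the law of $\cV^{u,1-cs}$.
\end{proposition}

\begin{proof}
Let $K$ be finite and $a\in\RR$. Adding i.i.d.\ $\mathcal N(0,s)$ variables to $(\psi_x)_{x\in K}$ gives a Gaussian vector with covariance $G_K$. We compute its density at the constant vector $a\one$ in two ways, by conditioning on $\psi$ and directly. Using \eqref{eq:cap}, this gives
\[
\EE\prod_{x\in K}e^{-(\psi_x-a)^2/(2s)}=\frac{s^{|K|/2}}{\sqrt{\det G_K}}\;e^{-a^2\cpc(K)/2} .
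\]
We apply this to $\psi$ with $a=\sqrt{2u}$ and to $\psi'$ with $a=0$. Since $q_x\le1$, we obtain
\[
\PP(K\subseteq\mathcal C)=\EE\prod_{x\in K}q_x=\frac{s^{|K|}}{\det G_K}\,e^{-u\cpc(K)} .
\]
Multiplying by $\PP(K\subseteq\mathcal D)$ cancels the determinant, and leaves \eqref{eq:noisy} with $1-p=cs$. These probabilities determine the law of a random set, by inclusion--exclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ri}(b)]
The assumption on $p$ reads $0<1-p<(1-\rho)/(1+\rho)$. We can therefore choose $c$ and $s$ as above with $cs=1-p$. Pick $s'\in(s,1/(1+\rho))$. Lemma~\ref{lem:decomposition}, applied with $\mu=1$ and $s'$, gives $G-sI=(s'-s)I+\sum_nA_nA_n^{\mathsf T}$. By Theorem~\ref{th:general}, $\psi$ and $\psi'$ are finitary factors, and hence so is $\mathcal C$. We code $\mathcal C$ and $\mathcal D$ from independent labels and conclude with Proposition~\ref{prop:identity}.
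\end{proof}

\begin{remark}\label{rem:noise}
Removing the noise requires a further idea. The interlacement has no isolated vertex. On the other hand, $\mathcal C$ is a product measure with parameters in $(0,1)$ given the Gaussian fields, so the complement of $\mathcal C\cap\mathcal D$ does have isolated vertices.
\end{remark}

\section{The amenable case}\label{sec:amenable}

The obstruction is the exponential concentration of finitary factors, see \cite{vdBS99,BMR10} for $\ZZ^d$. We include a proof on transitive graphs.

\begin{lemma}\label{lem:concentration}
Let $X\in\{0,1\}^V$ be a finitary factor of i.i.d.\ and let $\beta>\EE X_o$. There is $c>0$ such that, for every finite $K$,
\[
\PP\Big(\sum_{x\in K}X_x\ge\beta|K|\Big)\le e^{-c|K|} .
\]
\end{lemma}

\begin{proof}
Let $\widetilde X_x=0$ if the labels in $B(x,r)$ a.s.\ force $X_x=0$, and $\widetilde X_x=1$ otherwise. Then $X_x\le\widetilde X_x$, and $\EE\widetilde X_x$ does not depend on $x$. Since $X$ is finitary, we can fix $r$ so large that $\eps=\beta-\EE\widetilde X_o$ is positive.

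By greedy colouring, split $K$ into $N=|B(o,2r)|$ classes, in each of which the points are at mutual distance more than $2r$. The $\widetilde X_x$ are independent within a class. H\"older's inequality and Hoeffding's lemma give
\[
\EE\exp\Big(\lambda\sum_{x\in K}(\widetilde X_x-\EE\widetilde X_x)\Big)\le e^{\lambda^2N|K|/8} .
\]
Markov's inequality with $\lambda=4\eps/N$ yields the lemma with $c=2\eps^2/N$.
\end{proof}

Assume now that $\cG$ is amenable. Since $\cpc(K)\le|\partial K|$, there are finite sets $K_n$ with $|K_n|\to\infty$ and $\cpc(K_n)=o(|K_n|)$.

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{th:gff}]
Fix $h\in\RR$ and $\beta\in(\PP(\varphi_o\ge h),1)$. Choose $a$ such that $\PP(\varphi_o+a<h)\le(1-\beta)/2$. Let $\mathcal E_n\subseteq\RR^{K_n}$ be the set of vectors having at least $\beta|K_n|$ coordinates in $[h,\infty)$. By Markov's inequality, $(\varphi_x+a)_{x\in K_n}$ belongs to $\mathcal E_n$ with probability at least $1/2$.

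The density of the law of $(\varphi_x+a)_{x\in K_n}$ with respect to that of $(\varphi_x)_{x\in K_n}$ has second moment $\exp(a^2\langle\one,(G_{K_n})^{-1}\one\rangle)=e^{a^2\cpc(K_n)}$. The Cauchy--Schwarz inequality thus gives
\[
\PP\big((\varphi_x)_{x\in K_n}\in\mathcal E_n\big)\ge\tfrac14\,e^{-a^2\cpc(K_n)}=e^{-o(|K_n|)} .
\]
By Lemma~\ref{lem:concentration}, $\{\varphi\ge h\}$ is not a finitary factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ri}(a)]
The density of $\cV^{u,p}$ is $(1-p)e^{-u/G(o,o)}$. Take $\beta$ strictly between this density and $1-p$. Conditionally on $K_n\subseteq\cV^u$, the law of large numbers shows that $|\cV^{u,p}\cap K_n|\ge\beta|K_n|$ with probability tending to $1$. Hence, for $n$ large,
\[
\PP\big(|\cV^{u,p}\cap K_n|\ge\beta|K_n|\big)\ge\tfrac12\,e^{-u\cpc(K_n)}=e^{-o(|K_n|)} ,
\]
and Lemma~\ref{lem:concentration} concludes the proof.
\end{proof}

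\end{document}
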